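\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sff}{\mathsf f}
\newcommand{\Wtwo}{\mathrm W_2}
\newcommand{\Lp}[1]{\mathrm L^{#1}}
\newcommand{\Cc}{\mathrm C^\infty_{\mathrm c}}
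\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Absolutely Continuous Curves in Kinetic Optimal Transport:\\
\Large Identification of the Tangent Without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brigati, Maas, and Quattrocchi introduced a minimal-acceleration discrepancy~$\sfd$ between probability measures on phase space. They identified $\sfd$-absolutely continuous curves with solutions to time-reparametrised Vlasov equations under two hypotheses: the rescaled optimal time horizons converge to a limit bounded from above and below, and the spatial marginal has positive speed at almost every time.

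We remove both hypotheses, as well as the a priori Wasserstein continuity of the curve. As long as its kinetic energy is positive, a curve whose $\sfd$-increments are bounded by an integrable function follows Newton's laws with respect to a monotone clock, and conversely. The convergence of the rescaled optimal times turns out to be automatic.

We also settle the existence of the $\sfd$-derivative. At almost every time, the lower derivative equals the least norm of a force that drives the curve, minimised over all rates of the clock. The derivative exists almost everywhere on the set where a positive rate is admissible. Elsewhere it may fail to exist: for a smooth curve of Gaussian measures, the upper derivative is twice the lower one on a set of positive measure, and this factor is the largest possible. The proofs use an explicit formula for the largest minorant of~$\sfd$ that satisfies the triangle inequality.
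\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Scientific background}
A basic theorem of optimal transport says that a curve of probability measures is absolutely continuous for the Wasserstein distance~$\Wtwo$ exactly when it solves a continuity equation with finite action. Its metric derivative is then the least norm of a velocity field in that equation \cite[Theorem~8.3.1]{AGS}. No further assumption on the curve is needed.

In kinetic theory, positions and velocities play different roles, and the relevant continuity equation is Vlasov's. G.~Brigati, J.~Maas, and F.~Quattrocchi~\cite{BMQ} constructed a discrepancy~$\sfd$ for this setting by minimising the acceleration over transport plans and over the time horizon. They asked how large the class of $\sfd$-absolutely continuous curves is, and gave a conditional answer in \cite[Theorem~1.7]{BMQ}. The present paper gives an unconditional one. The main difficulties are that~$\sfd$ violates the triangle inequality, and that it puts no price on elapsed time, so the optimal time horizons obey no obvious bound.

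\paragraph{Structure of the paper}
\begin{description}
\item[Section~\ref{sec:intro}.] We state the results in \S\ref{ss:main} and compare them with the literature in \S\ref{ss:related}.
\item[Section~\ref{sec:D}.] We rewrite~$\sfd$ in terms of random variables and study a companion discrepancy~$\sfD$, which satisfies the triangle inequality.
\item[Section~\ref{sec:rep}.] We construct the clock of a curve, and obtain its Lagrangian and Eulerian descriptions.
\item[Section~\ref{sec:calc}.] We identify the tangent, compute the derivatives, and prove that optimal times and plans converge.
\item[Section~\ref{sec:ex}.] We show by examples that the statements are sharp.
\end{description}

\subsection{Definitions and main results}\label{ss:main}

\paragraph{The second-order discrepancy}
Let $\Gamma\coloneqq\R^n\times\R^n$, with points $z=(x,v)$. We write $\norm{\cdot}_\mu$ and $(\cdot,\cdot)_\mu$ for the norm and scalar product of $\Lp2(\mu)$. For square-integrable random vectors we write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$. Let $\pi$ be a coupling of $\mu,\nu\in\cP_2(\Gamma)$, in the variables $(x,v,y,w)$. Following~\cite{BMQ}, its cost is
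\[
\sfc(\pi)\coloneqq
\begin{cases}
3\norm{v+w}_\pi^2-3\dfrac{\bigl((y-x,v+w)_\pi\bigr)_+^2}{\norm{y-x}_\pi^2}+\norm{w-v}_\pi^2 &\text{if }\norm{y-x}_\pi>0,\\[2mm]
\norm{w-v}_\pi^2&\text{if }\norm{y-x}_\pi=0,
\end{cases}
\]
and $\sfd^2(\mu,\nu)\coloneqq\min_\pi\sfc(\pi)$. The minimum is attained by \cite[Theorem~1.1]{BMQ}. The \emph{optimal time} of $\pi$ is
\[
T(\pi)\coloneqq
\begin{cases}
2\norm{y-x}_\pi^2\big/(y-x,v+w)_\pi&\text{if }(y-x,v+w)_\pi>0,\\
0&\text{if }\norm{y-x}_\pi=0,\\
\infty&\text{otherwise.}
\end{cases}
\]

\paragraph{Controlled curves and Vlasov's equations}
Fix a bounded open interval~$I$. By a \emph{curve} we mean an arbitrary map $I\ni t\mapsto\mu_t\in\cP_2(\Gamma)$; not even measurability is required. We denote by $\rho_t$ the $x$-marginal of $\mu_t$, and set
\[
\Omega\coloneqq\{t\in I:\norm{v}_{\mu_t}>0\}.
\]

\begin{defn}[Controlled curves]
A curve is \emph{controlled} by a nonnegative function $\ell\in\Lp1(I)$ if
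\[
\sfd(\mu_s,\mu_t)\le\int_s^t\ell(r)\dd r\qquad\text{for all }s<t\text{ in }I.
\]
\end{defn}

The \emph{$\sfd$-absolutely continuous} curves of \cite[Definition~1.5]{BMQ} are those controlled by some $\ell\in\Lp2(I)$ that are also $\Wtwo$-absolutely continuous, with metric derivative $\abs{\mu'}_{\Wtwo}\in\Lp2(I)$. In \cite[Theorem~1.7]{BMQ}, they are identified with solutions to
\begin{equation}\label{eq:V}
\partial_t\mu_t+\lambda_t\,v\cdot\nabla_x\mu_t+\nabla_v\cdot(F_t\,\mu_t)=0
\end{equation}
under two additional hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For a measurable selection of optimal plans $\pi_{t,t+h}$ from $\mu_t$ to $\mu_{t+h}$, the ratios $T(\pi_{t,t+h})/h$ converge a.e.\ as $h\downarrow0$, with $\Lp1$-domination on compact subsets of~$\Omega$, and the limit lies between two positive constants \cite[Assumption~1.10]{BMQ}.
\item\label{H2} The spatial marginal satisfies $\abs{\rho_t'}_{\Wtwo}>0$ for a.e.~$t$.
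\end{enumerate}
For discontinuous curves, we replace \eqref{eq:V} by its Lagrangian form.

\begin{defn}[Lifts and clocks]
A \emph{lift} of a curve on an open interval $J$ consists of a nondecreasing function $\tau\colon J\to\R$, called the \emph{clock}, and of maps $X,V\colon J\to\cH\coloneqq\Lp2(\mathbb P;\R^n)$, for some probability measure~$\mathbb P$, with the following properties. The map $V$ is locally absolutely continuous, $Z_t\coloneqq(X_t,V_t)$ has law $\mu_t$ for every $t\in J$, and
\begin{equation}\label{eq:lift}
X_t-X_s=\int_s^tV_r\dd\tau(r)\qquad\text{for all }s<t\text{ in }J,
\end{equation}
as a Riemann--Stieltjes integral in $\cH$.
\end{defn}

\begin{thm}[Identification of controlled curves]\label{thm:char}
Let $(\mu_t)_{t\in I}$ be a curve and $p\in[1,\infty]$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The curve is controlled by some $\ell\in\Lp p(I)$.
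\item\label{b} The function $t\mapsto\norm v_{\mu_t}$ is continuous, and the curve has a lift on each connected component of $\Omega$, such that $t\mapsto\norm{\dot V_t}$ belongs to $\Lp p(\Omega)$.
\end{enumerate}
If the curve is $\Wtwo$-absolutely continuous, they are also equivalent to the following.
\begin{enumerate}[label=(\alph*),resume]
\item\label{c} Equation~\eqref{eq:V} holds in $\mathcal D'(\Omega\times\Gamma)$ for a nonnegative $\lambda\in\Lp1_{\mathrm{loc}}(\Omega)$ and a Borel field $F$ such that $t\mapsto\norm{F_t}_{\mu_t}$ belongs to $\Lp p(\Omega)$.
\end{enumerate}
Given \ref{b} or \ref{c}, one can take $\ell(t)=2\norm{\dot V_t}$ or $\ell(t)=2\norm{F_t}_{\mu_t}$ on $\Omega$, and $\ell=0$ elsewhere.
\end{thm}

The restriction to $\Omega$ cannot be avoided: the spatial marginal can move freely outside~$\Omega$, and the clock may diverge at $\partial\Omega$. See Examples~\ref{ex:free} and~\ref{ex:clock}.

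\paragraph{The tangent and the $\sfd$-derivative}
Without \ref{H2}, the rate $\lambda$ in \eqref{eq:V} need not be determined by the curve, and it has to be optimised together with the force.

\begin{defn}[Admissible pairs]
A pair $(\lambda,F)\in[0,\infty)\times\Lp2(\mu_t;\R^n)$ is \emph{admissible} at time $t$ if, for every $\varphi\in\Cc(\Gamma)$, the function $g_\varphi(s)\coloneqq\int\varphi\dd\mu_s$ is differentiable at $t$ and
\[
g_\varphi'(t)=\int_\Gamma\bigl(\lambda\,v\cdot\nabla_x\varphi+F\cdot\nabla_v\varphi\bigr)\dd\mu_t .
\]
The set of these pairs is denoted by $\cA_t$.
\end{defn}

\begin{thm}[Identification of the tangent]\label{thm:tangent}
Let $(\mu_t)_{t\in I}$ be a curve controlled by~$\ell$.
\begin{enumerate}
\item\label{t1} For a.e.\ $t\in\Omega$, exactly one pair $(\lambda_t,F_t)\in\cA_t$ minimises $\norm F_{\mu_t}$. We call it the \emph{tangent pair}, and set $\sff(t)\coloneqq\norm{F_t}_{\mu_t}$ on $\Omega$ and $\sff\coloneqq0$ elsewhere. Then $\sff\le\ell$ a.e. The lifts in Theorem~\ref{thm:char}\ref{b} can be chosen with $\tau'(t)=\lambda_t$ and $\dot V_t=F_t(Z_t)$ for a.e.~$t$. If the curve is $\Wtwo$-absolutely continuous, the tangent pairs satisfy Theorem~\ref{thm:char}\ref{c}.
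\item\label{t2} For a.e.\ $t\in I$,
\[
\liminf_{h\downarrow0}\frac{\sfd(\mu_t,\mu_{t+h})}h=\sff(t)
\qquad\text{and}\qquad
\limsup_{h\downarrow0}\frac{\sfd(\mu_t,\mu_{t+h})}h\le2\,\sff(t).
\]
\item\label{t3} For a.e.\ $t\in\Omega$, every choice of optimal plans $\pi_{t,t+h}$ satisfies
\[
\lim_{h\downarrow0}\frac{T(\pi_{t,t+h})}h=\lambda_t .
\]
\item\label{t4} For a.e.\ $t\in\Omega$ such that $\cA_t$ contains some pair with $\lambda>0$, we have
\begin{equation}\label{eq:limit}
\lim_{h\downarrow0}\frac{\sfd(\mu_t,\mu_{t+h})}h=\sff(t).
\end{equation}
At these times, every choice of optimal plans $\pi=\pi_{t,t+h}$ satisfies
\begin{equation}\label{eq:plans}
\norm{w-v-hF_t(x,v)}_\pi=o(h),\qquad \Bigl\lVert y-x-T(\pi)\frac{v+w}2\Bigr\rVert_\pi=o(h^2).
\end{equation}
\end{enumerate}
\end{thm}

In the setting of~\cite{BMQ}, we obtain the following.

\begin{cor}\label{cor:BMQ}
Let $(\mu_t)_{t\in I}$ be $\sfd$-absolutely continuous, with tangent pairs $(\lambda_t,F_t)$.
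\begin{enumerate}
\item We have $\lambda\in\Lp2_{\mathrm{loc}}(\Omega)$. On each compact subset of $\Omega$, the ratios $T(\pi_{t,t+h})/h$ are dominated, for small $h$, by a square-integrable function.
\item For a.e.\ $t\in\Omega$ with $\abs{\rho'_t}_{\Wtwo}>0$, all admissible pairs have the same rate. This rate is positive, and \eqref{eq:limit} holds.
\item If the curve solves \eqref{eq:V} as in Theorem~\ref{thm:char}\ref{c} with some a.e.\ positive rate, then \eqref{eq:limit} holds for a.e.\ $t\in I$. This covers Vlasov's equation, whose rate is~$1$.
\item If $I\setminus\Omega$ is negligible and $\int_I\lambda_t\norm v_{\mu_t}\dd t<\infty$, the tangent pairs solve \eqref{eq:V} in $\mathcal D'(I\times\Gamma)$.
\end{enumerate}
\end{cor}

One might expect \eqref{eq:limit} to hold a.e.\ for every controlled curve, as it does for a distance. This is false even for smooth curves, and the factor $2$ in Theorem~\ref{thm:tangent} is attained.

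\begin{thm}[Failure of $\sfd$-differentiability]\label{thm:counter}
Let $n\ge2$ and $I=(0,1)$. Let $\cC\subset[0,1]$ be a compact, nowhere dense set of positive measure containing $0$ and $1$. There is a $\sfd$-absolutely continuous curve of nondegenerate Gaussian measures, with mean and covariance of class $\mathrm C^\infty$, such that
\[
\liminf_{h\downarrow0}\frac{\sfd(\mu_t,\mu_{t+h})}h=1
\quad\text{and}\quad
\limsup_{h\downarrow0}\frac{\sfd(\mu_t,\mu_{t+h})}h=2
\qquad\text{for a.e.\ }t\in\cC .
\]
\end{thm}

\paragraph{The intrinsic discrepancy}
Our main tool is a discrepancy that has the same controlled curves as $\sfd$, but is always differentiable along them. It is built from motions made of a velocity kick, a free flight, and a second kick.

\begin{defn}[Links]
A \emph{link} from $\mu$ to $\nu$ is a tuple $L=(X,V,Y,W,U,T)$ of five square-integrable random vectors in $\R^n$ and a deterministic \emph{duration} $T\in[0,\infty]$, such that $\law(X,V)=\mu$, $\law(Y,W)=\nu$, and
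\[
Y-X=TU\quad\text{if }T<\infty,\qquad U=0\quad\text{if }T=\infty .
\]
Its \emph{length} is $\abs L\coloneqq\norm{U-V}+\norm{W-U}$. We set $\sfD(\mu,\nu)\coloneqq\inf_L\abs L$, where $L$ ranges over the links from $\mu$ to $\nu$.
\end{defn}

\begin{thm}[The intrinsic discrepancy]\label{thm:D}
The following hold.
\begin{enumerate}
\item\label{D1} We have $\sfD\le\sfd\le2\sfD$, and $\sfD$ is the largest function below $\sfd$ that satisfies the triangle inequality.
\item\label{D2} Along every controlled curve,
\[
\sfD(\mu_s,\mu_t)\le\int_s^t\sff(r)\dd r\quad\text{for all }s<t,\qquad
\lim_{h\downarrow0}\frac{\sfD(\mu_t,\mu_{t+h})}h=\sff(t)\quad\text{for a.e.\ }t .
\]
\item\label{D3} For all $\mu,\nu\in\cP_2(\Gamma)$, the number $\sfD(\mu,\nu)$ is the minimum of $\int_0^1\sff(t)\dd t$ over the controlled curves, defined on a neighbourhood of $[0,1]$, with $\mu_0=\mu$ and $\mu_1=\nu$.
\end{enumerate}
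\end{thm}

\subsection{Related contributions and perspectives}\label{ss:related}

\paragraph{Comparison with the conditional theorem}
Under the hypotheses of either part of \cite[Theorem~1.7]{BMQ}, the set $\Omega$ has full measure \cite[Lemmas~5.3 and~5.17]{BMQ}. That theorem is therefore contained in Theorems~\ref{thm:char} and~\ref{thm:tangent} and Corollary~\ref{cor:BMQ}. The convergence and the domination in \ref{H1} always hold on $\Omega$. The two bounds in \ref{H1} and the condition \ref{H2} can fail, see Section~\ref{sec:ex}, but they are not needed. The expansions \eqref{eq:plans} were proved in \cite[Proposition~5.19]{BMQ} for Vlasov's equation, at times where $\abs{\rho_t'}_{\Wtwo}>0$.

\paragraph{Fixed time horizons}
If the time horizon is prescribed to be $t-s$, one obtains the \emph{physical curves}, which are identified with solutions to Vlasov's equation in \cite[Theorem~1.4]{BMQ}. M.~Fornasier, J.~Klemenc, and A.~Scagliotti~\cite{FKS} showed that these are the curves arising from $\mathrm W^{2,2}$-curves of square-integrable random variables. In our language, this is the case $\tau(t)=t$ of a lift. G.~Brigati, G.~Carlier, J.~Dolbeault, and F.~Quattrocchi~\cite{BCDQ} used the fixed-time derivative to describe kinetic Fokker--Planck equations as gradient flows. Benamou--Brenier formulae for control systems on a fixed horizon are proved in~\cite{Ela,EJM}. To our knowledge, \cite[Theorem~1.7]{BMQ} is still the best available result for the free horizon.

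\paragraph{Origin of the tools}
Several ingredients are adapted from earlier work.
\begin{itemize}
\item The use of the virial $\int x\cdot v\dd\mu$ to bound optimal times, and the comparison of optimal plans with characteristics through test functions, come from \cite[Lemmas~5.9--5.10]{BMQ}. There they are applied to curves already known to solve Vlasov's equation. The sharp factor $2$ for finite increments along such solutions is \cite[Proposition~5.4 and Example~5.8]{BMQ}.
\item Lifting a curve by gluing couplings along partitions is the method of S.~Lisini~\cite{Lis}. A compactness argument for lifts on an uncountable product space also appears in~\cite{FKS}.
\item Filling the jumps of the clock is a graph completion in the sense of A.~Bressan and F.~Rampazzo~\cite{BR}. Impulsive solutions to minimum-fuel problems are classical in control theory~\cite{Neu}.
\item Lemma~\ref{lem:metder} is a version of the standard theorem on metric derivatives, see \cite[Theorem~1.1.2]{AGS} and, for asymmetric distances, \cite[Proposition~2.2]{RMS}.
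\end{itemize}

\paragraph{Perspectives}
At times where only the rate $0$ is admissible, we determine the lower derivative and the best general bound for the upper one, but we give no formula for the upper derivative of an individual curve. For a gradient-flow theory with free horizon, Theorem~\ref{thm:D} suggests working with $\sfD$, which has none of this irregularity.

\section{The intrinsic discrepancy}\label{sec:D}

In \S\ref{ss:links} we establish the static properties of links and prove Statement~\ref{D1} of Theorem~\ref{thm:D}. In \S\ref{ss:Dcurves} we draw the first consequences for curves.

\subsection{Links}\label{ss:links}

Given a link $L$, set $P\coloneqq U-V$ and $Q\coloneqq W-U$, and define its \emph{cost} by
\begin{equation}\label{eq:costL}
\sfc(L)\coloneqq12\Bigl\lVert U-\frac{V+W}2\Bigr\rVert^2+\norm{W-V}^2=3\norm{P-Q}^2+\norm{P+Q}^2 .
\end{equation}

\begin{lem}\label{lem:cost}
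Every link satisfies $\abs L\le\sqrt{\sfc(L)}\le2\abs L$. Moreover, $\sfd^2(\mu,\nu)=\min_L\sfc(L)$, and each optimal plan $\pi$ is the law of $(X,V,Y,W)$ for a link with duration $T(\pi)$ and cost $\sfd^2(\mu,\nu)$.
\end{lem}

\begin{proof}
We have $\sfc(L)=4\norm P^2+4\norm Q^2-4\langle P,Q\rangle$. By Cauchy--Schwarz, this lies between $\abs L^2+3(\norm P-\norm Q)^2$ and $4\abs L^2$.

Fix the law $\pi$ of $(X,V,Y,W)$. If $\norm{Y-X}>0$, the possible choices of $U$ are $\kappa(Y-X)$ with $\kappa=1/T\in[0,\infty)$. The cost is quadratic in $\kappa$, and its minimum $\sfc(\pi)$ is attained at $\kappa=1/T(\pi)$. If $Y=X$, the best choice is $T=0$ and $U=(V+W)/2$, which again gives $\sfc(\pi)$.
\end{proof}

\begin{lem}[Concatenation]\label{lem:concat}
For $i=1,\dots,N$, let $L_i$ be a link from $\mu^{i-1}$ to $\mu^i$. These links can be realised on one probability space in the form $L_i=(X^{i-1},V^{i-1},X^i,V^i,U^i,T_i)$. Set $T\coloneqq\sum_iT_i$ and
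\[
U\coloneqq\frac1T\sum_iT_iU^i\ \text{ if }0<T<\infty,\qquad U\coloneqq U^1\ \text{ if }T=0,\qquad U\coloneqq0\ \text{ if }T=\infty .
\]
Then $(X^0,V^0,X^N,V^N,U,T)$ is a link from $\mu^0$ to $\mu^N$ of length at most $\sum_i\abs{L_i}$.
\end{lem}

\begin{proof}
The joint realisation is given by the gluing lemma \cite[Lemma~5.3.2]{AGS}, and the tuple is clearly a link. In all three cases $U$ is a convex combination of the $U^i$; indeed, if $T=\infty$, some $U^i$ vanishes. The function $u\mapsto\norm{u-V^0}+\norm{V^N-u}$ is convex. By the triangle inequality, it is at most $\sum_i\abs{L_i}$ at each $U^j$, hence also at $U$.
\end{proof}

\begin{prop}[Theorem~\ref{thm:D}, Statement~\ref{D1}]\label{prop:D}
The infimum defining $\sfD$ is attained, and $\sfD\le\sfd\le2\sfD$. The function $\sfD$ is the largest one below $\sfd$ that satisfies the triangle inequality. Moreover,
\begin{equation}\label{eq:vnorm}
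\bigl\lvert\norm v_\nu-\norm v_\mu\bigr\rvert\le\sfD(\mu,\nu)\le\norm v_\mu+\norm v_\nu .
\end{equation}
\end{prop}

\begin{proof}
With $\beta\coloneqq T/(1+T)\in[0,1]$, the constraint on a link reads $(1-\beta)(Y-X)=\beta U$. Along a minimising sequence $U$ is bounded in $\Lp2$, so the laws of $(X,V,Y,W,U)$ are tight. The constraint is closed under narrow convergence of these laws and convergence of $\beta$, and the length is lower semicontinuous. Hence a minimiser exists.

The comparison with $\sfd$ follows from Lemma~\ref{lem:cost}, and the triangle inequality from Lemma~\ref{lem:concat}. For maximality, take a link $L$ from $\mu$ to $\nu$ and consider the chain
\[
\mu,\quad\law(X,U),\quad\law(Y,U),\quad\nu .
\]
By Lemma~\ref{lem:cost}, the values of $\sfd$ on its three steps are at most $\norm{U-V}$, $0$, and $\norm{W-U}$. So any function below $\sfd$ that satisfies the triangle inequality is at most $\abs L$ at $(\mu,\nu)$.

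The lower bound in \eqref{eq:vnorm} follows from $\norm{W-V}\le\abs L$. The upper bound is the length of any link with $T=\infty$.
\end{proof}

Set $M(\mu)\coloneqq\int x\cdot v\dd\mu$. The identity $y\cdot w-x\cdot v=(y-x)\cdot w+x\cdot(w-v)$ gives
\begin{equation}\label{eq:MLip}
\abs{M(\nu)-M(\mu)}\le\bigl(\norm x_\mu+\norm v_\nu\bigr)\Wtwo(\mu,\nu).
\end{equation}
It also bounds the duration of short links.

\begin{lem}[Virial bound]\label{lem:virial}
Let $L$ be a link from $\mu$ to $\nu$, with $\norm v_\nu>0$ and $\abs L\le\frac12\norm v_\nu$. Then
\[
T\le\frac2{\norm v_\nu^2}\Bigl(\abs{M(\nu)-M(\mu)}+\norm x_\mu\abs L\Bigr).
\]
\end{lem}

\begin{proof}
We have $\langle U,W\rangle\ge\norm W^2-\abs L\norm W\ge\frac12\norm v_\nu^2$. In particular $U\ne0$, so $T<\infty$. We conclude from $M(\nu)-M(\mu)=T\langle U,W\rangle+\langle X,W-V\rangle$.
\end{proof}

\subsection{The $\sfD$-derivative}\label{ss:Dcurves}

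\begin{lem}\label{lem:metder}
Assume that $\sfD(\mu_s,\mu_t)\le\int_s^tk$ for all $s<t$ in $I$, where $0\le k\in\Lp1(I)$. Then the limit
\[
m(t)\coloneqq\lim_{h\downarrow0}\frac{\sfD(\mu_t,\mu_{t+h})}h
\]
exists for a.e.~$t$. It is measurable, $m\le k$ a.e., and $\sfD(\mu_s,\mu_t)\le\int_s^tm$ for all $s<t$.
\end{lem}

\begin{proof}
Fix $s$ and put $f_s(t)\coloneqq\sfD(\mu_s,\mu_t)$ for $t\ge s$, so that $f_s(s)=0$. The triangle inequality gives $f_s(t+h)-f_s(t)\le\sfD(\mu_t,\mu_{t+h})$. Hence $t\mapsto\int_s^tk-f_s(t)$ is nondecreasing. It follows that $f_s$ is differentiable a.e., that $f_s(t)\le\int_s^tf_s'$, and that
\[
f_s'(t)\le\liminf_{h\downarrow0}\frac{\sfD(\mu_t,\mu_{t+h})}h\le k(t)\qquad\text{for a.e.\ }t>s.
\]
Let $m$ be the essential supremum of the functions $(f'_s)_+\mathbf 1_{\{t>s\}}$, $s\in I$. It is the supremum of countably many of them, so it is bounded a.e.\ by the lower limit above. Also $\sfD(\mu_s,\mu_t)\le\int_s^tm$ for all $s<t$, so the upper limit is at most $m$ at its Lebesgue points.
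\end{proof}

Since $\sfD\le\sfd$, the lemma applies to every curve controlled by $\ell$, and gives $m\le\ell$. By \eqref{eq:vnorm}, the function $t\mapsto\norm v_{\mu_t}$ is then absolutely continuous, so $\Omega$ is open. The derivative of this function vanishes a.e.\ on its zero set, and \eqref{eq:vnorm} yields
\begin{equation}\label{eq:moff}
m(t)=0\qquad\text{for a.e.\ }t\in I\setminus\Omega .
\end{equation}

\begin{lem}\label{lem:cross}
Assume that $t\mapsto\norm v_{\mu_t}$ is continuous. Let $0\le k\in\Lp1(I)$ be such that $\sfD(\mu_s,\mu_t)\le\int_s^tk$ whenever $[s,t]\subset\Omega$. Then this inequality holds for all $s<t$ in $I$.
\end{lem}

\begin{proof}
Suppose that there is $r\in[s,t]\setminus\Omega$. We claim that $\norm v_{\mu_s}\le\int_s^rk$. This is trivial if $s\notin\Omega$. Otherwise, let $s^*\in(s,r]$ be the right endpoint of the component of $\Omega$ containing~$s$. By \eqref{eq:vnorm}, we have $\norm v_{\mu_s}\le\norm v_{\mu_{s'}}+\int_s^{s'}k$ for $s<s'<s^*$, and we let $s'\uparrow s^*$. In the same way $\norm v_{\mu_t}\le\int_r^tk$. The upper bound in \eqref{eq:vnorm} concludes the proof.
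\end{proof}

\section{Lagrangian and Eulerian descriptions}\label{sec:rep}

This section proves Theorem~\ref{thm:char}. In \S\ref{ss:easy} we extract links from lifts and from solutions to \eqref{eq:V}. In \S\ref{ss:clock} we go in the opposite direction and construct a lift.

\subsection{From lifts and solutions to links}\label{ss:easy}

Given a lift on $J$ and times $s<t$ in $J$, define
\[
\bar V_{s,t}\coloneqq\frac1{\tau(t)-\tau(s)}\int_s^tV_r\dd\tau(r)\quad\text{if }\tau(s)<\tau(t),\qquad
\bar V_{s,t}\coloneqq\frac{V_s+V_t}2\quad\text{otherwise.}
\]
By \eqref{eq:lift}, the tuple $L_{s,t}\coloneqq(X_s,V_s,X_t,V_t,\bar V_{s,t},\tau(t)-\tau(s))$ is a link from $\mu_s$ to $\mu_t$.

\begin{lem}\label{lem:liftlink}
We have $\sfD(\mu_s,\mu_t)\le\abs{L_{s,t}}\le\int_s^t\norm{\dot V_r}\dd r$.
\end{lem}

\begin{proof}
The convex function $u\mapsto\norm{u-V_s}+\norm{V_t-u}$ is at most $\int_s^t\norm{\dot V}$ at each $V_r$ with $r\in[s,t]$. The vector $\bar V_{s,t}$ lies in the closed convex hull of these points.
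\end{proof}

We use the superposition principle in the following form \cite[Theorem~3.4]{AC}. Let a narrowly continuous curve of probability measures on $\R^d$ solve $\partial_r\mu_r+\nabla\cdot(b_r\mu_r)=0$ on $[s,t]$, with $b$ Borel and $\int_s^t\int\abs{b_r}\dd\mu_r\dd r<\infty$. Then the $\mu_r$ are the time marginals of a process whose paths are absolutely continuous solutions to $\dot z_r=b_r(z_r)$.

\begin{lem}\label{lem:pdelink}
Let $(\mu_r)_{r\in[s,t]}$ be $\Wtwo$-continuous and solve \eqref{eq:V} in $\mathcal D'((s,t)\times\Gamma)$, where $\lambda\ge0$ and $\int_s^t(\lambda_r+\norm{F_r}_{\mu_r})\dd r<\infty$. Then there is a link from $\mu_s$ to $\mu_t$ with duration $\int_s^t\lambda_r\dd r$ and length at most $\int_s^t\norm{F_r}_{\mu_r}\dd r$.
\end{lem}

\begin{proof}
The norms $\norm v_{\mu_r}$ are bounded, so the superposition principle applies to $b=(\lambda v,F)$. Let $(X_r,V_r)$ be the resulting process. Minkowski's inequality gives $\norm{V_{r'}-V_r}\le\int_r^{r'}\norm{F_u}_{\mu_u}\dd u$, and \eqref{eq:lift} holds with $\tau(r)=\int_s^r\lambda$. We conclude as in Lemma~\ref{lem:liftlink}.
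\end{proof}

\paragraph{Regular times}
Consider a lift on $J$. We call $t\in J$ \emph{regular} if $\tau$ and $V$ are differentiable at $t$. Almost every time is regular, since $\tau$ is monotone and $\cH$ is a Hilbert space. At a regular time, \eqref{eq:lift} shows that $X$ is differentiable, with $\dot X_t=\tau'(t)V_t$. Hence $s\mapsto M(\mu_s)=\langle X_s,V_s\rangle$ is differentiable at $t$. By Taylor's formula, so is $g_\varphi$ for every smooth $\varphi$ with bounded Hessian, and
\begin{equation}\label{eq:gprime}
g_\varphi'(t)=\tau'(t)\langle V_t,\nabla_x\varphi(Z_t)\rangle+\langle\dot V_t,\nabla_v\varphi(Z_t)\rangle .
\end{equation}
Therefore, a pair $(\lambda,F)$ is admissible at $t$ if and only if $A=F(Z_t)$ satisfies
\begin{equation}\label{eq:adm}
\bigl(\lambda-\tau'(t)\bigr)\langle V_t,\nabla_x\varphi(Z_t)\rangle+\langle A-\dot V_t,\nabla_v\varphi(Z_t)\rangle=0\qquad\text{for all }\varphi\in\Cc(\Gamma).
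\end{equation}
It suffices to check \eqref{eq:adm} on a countable $\mathrm C^1$-dense family. By a cut-off argument, it then extends to all smooth $\varphi$ with bounded Hessian. Note also that \eqref{eq:adm} is unchanged if $A\in\cH$ is replaced by $\E[A\mid Z_t]$.

\begin{lem}\label{lem:field}
Consider a lift on $J$, and let $A\in\Lp1_{\mathrm{loc}}(J;\cH)$.
\begin{enumerate}
\item There is a Borel field $F$ with $F_t(Z_t)=\E[A_t\mid Z_t]$ for a.e.~$t$.
\item Assume that $\tau$ is locally absolutely continuous, that $0\le\lambda\in\Lp1_{\mathrm{loc}}(J)$, and that $(\lambda_t,A_t)$ satisfies \eqref{eq:adm} for a.e.~$t$. Then $(\lambda,F)$ solves \eqref{eq:V} in $\mathcal D'(J\times\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $Z$ is continuous outside a countable set, so it has a jointly measurable version. Take for $F$ the density, with respect to $\mu_t\dd t$, of the vector measure $B\mapsto\int_J\E[\mathbf 1_B(t,Z_t)A_t]\dd t$, defined locally in time. This proves the first statement.

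If $\tau$ is locally absolutely continuous, so is $Z$. For $\varphi\in\Cc(J\times\Gamma)$, the function $t\mapsto\E\,\varphi(t,Z_t)$ is then absolutely continuous with compact support. By \eqref{eq:gprime} and \eqref{eq:adm}, its derivative is $\int(\partial_t\varphi+\lambda_tv\cdot\nabla_x\varphi+F_t\cdot\nabla_v\varphi)\dd\mu_t$ for a.e.~$t$, and this integrates to zero.
\end{proof}

\subsection{Construction of the clock}\label{ss:clock}

Along a chain of short links, all flight velocities are close to one nonzero vector of~$\cH$. The displacements therefore cannot cancel, and the total duration is bounded in terms of the two endpoints alone. This provides the compactness that we need.

\begin{prop}\label{prop:lift}
Let $(\mu_t)_{t\in I}$ be controlled, with $\sfD$-derivative $m$, and let $J$ be a connected component of $\Omega$. There is a lift on $J$ with $\norm{\dot V_t}\le m(t)$ for a.e.~$t$. If the curve is $\Wtwo$-absolutely continuous, the clock is locally absolutely continuous.
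\end{prop}

\begin{proof}
Write $\omega(s,t)\coloneqq\int_s^tm$. Since $\norm v_{\mu_t}$ is continuous and positive on $J$, there is an increasing sequence $(a_j)_{j\in\Z}\subset J$, converging to the endpoints of $J$ as $j\to\pm\infty$, such that
\[
\omega(a_j,a_{j+1})\le\tfrac12\norm v_{\mu_{a_j}}\qquad\text{for all }j .
\]
Let $\mathfrak S$ be the family of finite sets $S$ with $\{a_{-k},\dots,a_k\}\subset S\subset[a_{-k},a_k]$ for some $k\ge1$. It is directed by inclusion, and every finite subset of $J$ is contained in one of its members.

\textbf{Step 1: discrete lifts.} Fix $S=\{t_0<\dots<t_N\}\in\mathfrak S$. Choose links of minimal length from $\mu_{t_{i-1}}$ to $\mu_{t_i}$, and glue them as in Lemma~\ref{lem:concat}. We obtain states $(X^S_t,V^S_t)$ with law $\mu_t$ for $t\in S$, flight velocities $U^i$, and durations $T_i$. The $i$-th link has length at most $\omega(t_{i-1},t_i)$. Hence, for $s<t$ in $S$,
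\begin{equation}\label{eq:disc1}
\norm{V_t^S-V_s^S}\le\omega(s,t),\qquad\norm{U^i-V^S_s}\le\omega(s,t)\quad\text{if }[t_{i-1},t_i]\subset[s,t].
\end{equation}
Take $s=a_j$ and $t=a_{j+1}$, both in $S$. For the indices $i$ in \eqref{eq:disc1} we get $\langle U^i,V^S_s\rangle\ge\frac12\norm v^2_{\mu_s}>0$. Thus $T_i<\infty$, and $X^S_t-X^S_s=\sum_iT_iU^i$, the sum being over these indices. Taking the scalar product with $V^S_s$, we find
\begin{equation}\label{eq:clockbound}
\sum_{i\,:\,[t_{i-1},t_i]\subset[a_j,a_{j+1}]}T_i\le2\,\frac{\norm x_{\mu_{a_j}}+\norm x_{\mu_{a_{j+1}}}}{\norm v_{\mu_{a_j}}} .
\end{equation}
Define $\tau^S$ on $S$ by $\tau^S(a_0)=0$ and $\tau^S(t_i)-\tau^S(t_{i-1})=T_i$. By \eqref{eq:clockbound}, for each $t\in J$ the numbers $\tau^S(t)$ are bounded uniformly in $S\ni t$. By \eqref{eq:disc1}, for $s<t$ in $S$,
\begin{equation}\label{eq:disc2}
\bigl\lVert X^S_t-X^S_s-\bigl(\tau^S(t)-\tau^S(s)\bigr)V^S_s\bigr\rVert\le\bigl(\tau^S(t)-\tau^S(s)\bigr)\,\omega(s,t).
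\end{equation}

\textbf{Step 2: passage to the limit.} Take an ultrafilter on $\mathfrak S$ that contains all the sets $\{S:S\supset S_0\}$, $S_0\in\mathfrak S$. Along it, $\tau^S$ converges pointwise to a nondecreasing function $\tau\colon J\to\R$. For a finite set $R\subset J$, the laws of $(X^S_t,V^S_t)_{t\in R}$ have fixed marginals. They thus lie in a narrowly compact set, and converge along the ultrafilter. The limits are consistent, so Kolmogorov's extension theorem gives a process $(X_t,V_t)_{t\in J}$ with these finite-dimensional laws. In particular, $\law(X_t,V_t)=\mu_t$ for all $t\in J$.

By lower semicontinuity of second moments, the first inequality in \eqref{eq:disc1} and the inequality \eqref{eq:disc2} hold for $(X,V,\tau)$ and all $s<t$ in $J$. The former says that $V$ is absolutely continuous with $\norm{\dot V}\le m$ a.e. Summing the latter over a partition $(r_i)$ of $[s,t]$, we see that $X_t-X_s$ differs from the corresponding Riemann--Stieltjes sum by at most $(\tau(t)-\tau(s))\max_i\omega(r_{i-1},r_i)$. This proves \eqref{eq:lift}.

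\textbf{Step 3: regularity of the clock.} Let the curve be $\Wtwo$-absolutely continuous, and let $s<t$ be close enough times in a compact subinterval of $J$. Apply Lemma~\ref{lem:virial} to $L_{s,t}$, and use \eqref{eq:MLip}. This gives
\begin{equation}\label{eq:clockAC}
0\le\tau(t)-\tau(s)\le C\int_s^t\bigl(\abs{\mu'_r}_{\Wtwo}+m(r)\bigr)\dd r ,
\end{equation}
with $C$ depending only on the curve and on the subinterval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume \ref{a}. Then $t\mapsto\norm v_{\mu_t}$ is continuous and $m\le\ell$, so \ref{b} follows from Proposition~\ref{prop:lift}. If the curve is $\Wtwo$-absolutely continuous, Lemma~\ref{lem:field} with $(\lambda,A)=(\tau',\dot V)$ gives \ref{c}, because $\norm{F_t}_{\mu_t}\le\norm{\dot V_t}$.

Conversely, assume \ref{b} or \ref{c}. Let $k(t)$ be $\norm{\dot V_t}$ or $\norm{F_t}_{\mu_t}$ on $\Omega$, and $0$ elsewhere. Lemma~\ref{lem:liftlink} or Lemma~\ref{lem:pdelink} verifies the assumption of Lemma~\ref{lem:cross}. Hence $\sfd(\mu_s,\mu_t)\le2\sfD(\mu_s,\mu_t)\le2\int_s^tk$ for all $s<t$.
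\end{proof}

\section{First-order differential calculus}\label{sec:calc}

This section completes the proofs of Theorems~\ref{thm:tangent} and~\ref{thm:D}.
\begin{itemize}
\item In \S\ref{ss:min}, we show that the least norm of an admissible force is the $\sfD$-derivative.
\item In \S\ref{ss:lower}, we compute the lower $\sfd$-derivative by means of a lemma on monotone functions.
\item In \S\ref{ss:exist}, we prove that the $\sfd$-derivative exists when a positive rate is admissible.
\item In \S\ref{ss:times}, we treat optimal times and plans, and deduce Corollary~\ref{cor:BMQ}.
\end{itemize}

\subsection{The tangent pair}\label{ss:min}

A curve that has a lift on $J$ has a $\sfD$-derivative $m$ a.e.\ in $J$. This follows from Lemmas~\ref{lem:liftlink} and~\ref{lem:metder}, applied on relatively compact subintervals.

\begin{prop}\label{prop:min}
Assume that $(\mu_t)_{t\in J}$ has a lift. Then, for a.e.\ $t\in J$, every $(\lambda,F)\in\cA_t$ satisfies $\norm F_{\mu_t}\ge m(t)$.
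\end{prop}

\begin{proof}
\textbf{Step 1: locally absolutely continuous clocks.} In this case $Z$ is continuous. We may thus replace the underlying $\sigma$-algebra by the one generated by $(Z_t)_{t\in J\cap\mathbb Q}$, and assume that $\cH$ is separable. Let $J_0\subset J$ be a Borel set of full measure, made of regular times, on which $m$ is defined and $m$, $\tau'$, $\dot V$ are Borel. The set
\[
\mathcal B\coloneqq\bigl\{(t,\lambda,A)\in J_0\times[0,\infty)\times\cH:\ \norm A<m(t)\text{ and \eqref{eq:adm} holds}\bigr\}
\]
is Borel, because \eqref{eq:adm} amounts to countably many conditions. Its projection $B\subset J_0$ contains every time of $J_0$ at which the claim fails. By the Jankov--von Neumann theorem \cite[Theorems~18.1 and~21.10]{Kec}, the set $B$ is Lebesgue measurable, and there is a Lebesgue measurable map $t\mapsto(\lambda_t,A_t)$ on $B$ with $(t,\lambda_t,A_t)\in\mathcal B$.

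Suppose that $B$ has positive measure. Choose a subset $B'$ of positive measure on which $\lambda_t$ is bounded, and set $(\lambda_t,A_t)\coloneqq(\tau'(t),\dot V_t)$ outside $B'$. Lemma~\ref{lem:field} gives a solution $(\lambda,F)$ to \eqref{eq:V} with $\norm{F_t}_{\mu_t}\le\norm{A_t}$. By Lemma~\ref{lem:pdelink}, we have $\sfD(\mu_s,\mu_t)\le\int_s^t\norm{A_r}\dd r$ for all $s<t$ in $J$. Hence $m(t)\le\norm{A_t}$ a.e., which is false on $B'$.

\textbf{Step 2: general clocks.} The function $\sigma(t)\coloneqq t+\tau(t)$ satisfies $\sigma(t)-\sigma(s)\ge t-s$ for $s<t$. The convex hull $\hat J$ of $\sigma(J)$ is an open interval. The function
\[
\vartheta\colon\hat J\to J,\qquad\vartheta(r)\coloneqq\inf\{t\in J:\sigma(t)\ge r\},
\]
is nondecreasing and $1$-Lipschitz, and $\vartheta(\sigma(t))=t$. Fix $t_0\in J$ and define
\[
\hat\tau(r)\coloneqq r-\vartheta(r),\qquad\hat V_r\coloneqq V_{\vartheta(r)},\qquad\hat X_r\coloneqq X_{t_0}+\int_{\sigma(t_0)}^r\hat V\dd\hat\tau .
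\]
This is a lift of the curve $\hat\mu_r\coloneqq\law(\hat X_r,\hat V_r)$, and its clock $\hat\tau$ is Lipschitz. For $s<t$, the increment of $\hat\tau$ on $[\sigma(s),\sigma(t)]$ is $\tau(t)-\tau(s)$, and the values of $\hat V$ on that interval are those of $V$ on $[s,t]$. Comparing Riemann--Stieltjes sums, we get $\hat X_{\sigma(t)}=X_t$. Hence $\hat\mu_{\sigma(t)}=\mu_t$.

Let $\hat m$ be the $\sfD$-derivative of $\hat\mu$. Let $N\subset\hat J$ be a null set outside which times are regular for the new lift, $\hat m$ exists, and the conclusion of Step~1 holds for $\hat\mu$. The set $\sigma^{-1}(N)\subset\vartheta(N)$ is null, since $\vartheta$ is Lipschitz. So, for a.e.~$t$, the function $\sigma$ is differentiable at $t$, with $\sigma'(t)\ge1$, and $\sigma(t)\notin N$. For such $t$, the chain rule shows that $m(t)=\sigma'(t)\hat m(\sigma(t))$. It also shows that $(\lambda,F)/\sigma'(t)$ is admissible for $\hat\mu$ at $\sigma(t)$ whenever $(\lambda,F)\in\cA_t$. The claim follows.
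\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}, Statement~\ref{t1}]
On a component $J$ of $\Omega$, take the lift of Proposition~\ref{prop:lift}. Set $\lambda_t\coloneqq\tau'(t)$, and define $F$ by $F_t(Z_t)=\E[\dot V_t\mid Z_t]$ as in Lemma~\ref{lem:field}. For a.e.~$t$, this pair is admissible, and Proposition~\ref{prop:min} gives
\[
m(t)\le\norm{F_t}_{\mu_t}\le\norm{\dot V_t}\le m(t).
\]
Thus the pair is a minimiser and $\dot V_t=F_t(Z_t)$. Together with \eqref{eq:moff}, this proves
\begin{equation}\label{eq:fm}
\sff=m\le\ell\qquad\text{a.e.\ in }I .
\end{equation}
The set $\cA_t$ is convex, so any other minimiser $(\lambda,F)$ has $F=F_t$ by strict convexity of the norm. Then \eqref{eq:adm} with $\varphi=x\cdot v$ reads $(\lambda-\lambda_t)\norm v_{\mu_t}^2=0$, whence $\lambda=\lambda_t$. Finally, these are the pairs that we used to prove Theorem~\ref{thm:char}\ref{c}.
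\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}, Statements~\ref{D2} and~\ref{D3}]
Statement~\ref{D2} is Lemma~\ref{lem:metder} combined with \eqref{eq:fm}. It implies $\sfD(\mu,\nu)\le\int_0^1\sff$ for every competitor in Statement~\ref{D3}.

For the converse, take a link of minimal length. Let $\mu_t$ be the law of the piecewise affine path through $(X,V)$, $(X,U)$, $(Y,U)$, $(Y,W)$ at the times $0,\frac13,\frac23,1$, extended by constants. On the first and last third, links of duration $0$ show that $\sfD(\mu_s,\mu_t)$ is at most $3(t-s)\norm{U-V}$ and $3(t-s)\norm{W-U}$, respectively. On the middle third, there is a link of duration $3(t-s)T$ and length $0$. By the triangle inequality, the curve is controlled and $\int_0^1\sff\le\sfD(\mu,\nu)$.
\end{proof}

\subsection{The lower $\sfd$-derivative}\label{ss:lower}

From now on, we use the lift just constructed on a component $J$ of $\Omega$. For $s<t$ with $\tau(s)<\tau(t)$, consider the relative position of the barycentre of $\mathrm d\tau$ in $[s,t]$:
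\begin{equation}\label{eq:theta}
\theta(s,t)\coloneqq\frac1{\tau(t)-\tau(s)}\int_s^t\frac{r-s}{t-s}\dd\tau(r)
=\frac1{t-s}\int_s^t\frac{\tau(t)-\tau(r)}{\tau(t)-\tau(s)}\dd r\in[0,1].
\end{equation}
If $\tau(s)=\tau(t)$, we set $\theta(s,t)\coloneqq\frac12$. At a regular time, $\bar V_{t,t+h}=V_t+\theta(t,t+h)h\dot V_t+o(h)$. Using $L_{t,t+h}$ in Lemma~\ref{lem:cost}, we obtain, for a.e.\ $t\in J$,
\begin{equation}\label{eq:upper}
\frac{\sfd^2(\mu_t,\mu_{t+h})}{h^2}\le\Bigl(1+12\bigl(\theta(t,t+h)-\tfrac12\bigr)^2\Bigr)\sff(t)^2+o(1)\qquad\text{as }h\downarrow0 .
\end{equation}
Where $\tau'(t)=0$, the barycentre need not converge. Nevertheless, it comes arbitrarily close to the midpoint along a sequence.

\begin{lem}\label{lem:bary}
Let $\tau\colon J\to\R$ be nondecreasing. If $0<\tau'(t)<\infty$, then $\theta(t,t+h)\to\frac12$ as $h\downarrow0$. Moreover,
\[
\liminf_{h\downarrow0}\bigl\lvert\theta(t,t+h)-\tfrac12\bigr\rvert=0\qquad\text{for a.e.\ }t\in J .
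\]
\end{lem}

\begin{proof}
The first assertion is clear from the last expression in \eqref{eq:theta}. For the second, it suffices to show that, for all $\eps,\delta>0$, the set
\[
E\coloneqq\Bigl\{t:\ (t,t+\delta)\subset J,\ \tau'(t)=0,\ \bigl\lvert\theta(t,t+h)-\tfrac12\bigr\rvert>\eps\text{ for all }h\in(0,\delta)\Bigr\}
\]
is null.

We use the following observation twice. Let $u\colon(0,h_0]\to(0,\infty)$ be nondecreasing, with $u(h)=o(h)$. Then there is $h_1\in(0,h_0]$ such that
\begin{equation}\label{eq:obs}
\int_0^{h_1}u\le\tfrac12h_1u(h_1),\qquad\text{with equality if }h_1<h_0 .
\end{equation}
Indeed, $h^{-2}\int_0^hu$ is continuous, positive, and tends to $0$ as $h\downarrow0$. Let $h_1$ be a maximum point. The left derivative there is nonnegative, which gives $2\int_0^{h_1}u\le h_1u(h_1-)$. If $h_1<h_0$, the right derivative is nonpositive, which gives $2\int_0^{h_1}u\ge h_1u(h_1+)$.

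\textbf{Step 1: looking to the right.} Let $t\in E$ and $u(h)\coloneqq\tau(t+h)-\tau(t)$. This function is positive on $(0,\delta)$, because $\theta(t,t+h)\ne\frac12$. By \eqref{eq:theta},
\[
1-\theta(t,t+h)=\frac1{hu(h)}\int_0^hu .
\]
Fix $h_0<\delta$. Equality in \eqref{eq:obs} is excluded by the definition of $E$. Hence $h_1=h_0$ and $\theta(t,t+h_0)\ge\frac12$. Therefore
\begin{equation}\label{eq:right}
\theta(t,t+h)>\tfrac12+\eps\qquad\text{for all }t\in E\text{ and }h\in(0,\delta).
\end{equation}

\textbf{Step 2: looking to the left.} Suppose that $E$ is not null. By Lebesgue's density theorem for arbitrary sets, some $t\in E$ is a point of outer density one of $E$. There are points $s\in E$ arbitrarily close to $t$ on the left, and they satisfy $\tau(s)<\tau(t)$. Hence $u(h)\coloneqq\tau(t)-\tau(t-h)$ is positive. It is also $o(h)$, and
\[
\theta(t-h,t)=\frac1{hu(h)}\int_0^hu .
\]
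Take an arbitrarily small $h_1$ satisfying the inequality in \eqref{eq:obs}. For $h\in[h_1,(1+\eps)h_1]$, we have
\[
\int_0^hu\le\tfrac12h_1u(h_1)+\eps h_1u(h)\le\bigl(\tfrac12+\eps\bigr)hu(h).
\]
So $\theta(t-h,t)\le\frac12+\eps$, and $t-h\notin E$ by \eqref{eq:right}. Thus $E$ misses the interval $[t-(1+\eps)h_1,t-h_1]$ for arbitrarily small $h_1$. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}, Statement~\ref{t2}]
By $\sfD\le\sfd\le2\sfD$ and \eqref{eq:fm}, the lower and upper limits lie in $[\sff(t),2\sff(t)]$ for a.e.~$t$. This settles the claim outside $\Omega$. In $\Omega$, the lower limit is at most $\sff(t)$ by \eqref{eq:upper} and Lemma~\ref{lem:bary}.
\end{proof}

\subsection{Existence of the $\sfd$-derivative}\label{ss:exist}

\begin{prop}\label{prop:exist}
The limit \eqref{eq:limit} holds for a.e.\ $t\in J$ such that $\cA_t$ contains a pair with positive rate.
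\end{prop}

\begin{proof}
If $\lambda_t=\tau'(t)>0$, the claim follows from Statement~\ref{t2}, from \eqref{eq:upper}, and from the first assertion of Lemma~\ref{lem:bary}. If $\lambda_t=0$, we shall move the barycentre to the midpoint by inserting a stationary motion there.

For $K\in\N$, let $\cS_K$ be the set of times $s\in J$ for which some $G$ with $\norm G_{\mu_s}\le K$ satisfies
\begin{equation}\label{eq:stat}
v\cdot\nabla_x\mu_s+\nabla_v\cdot(G\mu_s)=0\qquad\text{in }\mathcal D'(\Gamma).
\end{equation}
If $\lambda_t=0$ and $(\lambda,F)\in\cA_t$ with $\lambda>0$, then $G=(F-F_t)/\lambda$ shows that $t\in\cS_K$ for some~$K$. Discarding a null set, we may therefore assume that $t$ is a point of outer density one of $\cS_K$, and a regular time with $\tau'(t)=0$ and $\dot V_t=F_t(Z_t)$. For small $h$, choose $s=s(h)\in\cS_K\cap(t,t+h)$ with $s=t+h/2+o(h)$.

Fix $\eps>0$ and a bounded Lipschitz field $\Phi$ with $\norm{\Phi-F_t}_{\mu_t}\le\eps$. Since $V$ is differentiable at $t$ and $Z_s\to Z_t$, we have
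\begin{equation}\label{eq:halves}
\bigl\lVert V_s-V_t-\tfrac h2\Phi(Z_t)\bigr\rVert+\bigl\lVert V_{t+h}-V_s-\tfrac h2\Phi(Z_s)\bigr\rVert\le\eps h+o(h).
\end{equation}
By \eqref{eq:stat}, the constant curve $\mu_s$ solves \eqref{eq:V} with rate $1$ and force $G$. Lemma~\ref{lem:pdelink} gives a link $L_2$ from $\mu_s$ to itself, with duration $T_2=\eps h$ and length at most $K\eps h$. Concatenate $L_1\coloneqq L_{t,s}$, $L_2$, and $L_3\coloneqq L_{s,t+h}$. We use the notation of Lemma~\ref{lem:concat} and write $Z^i=(X^i,V^i)$.

The lengths $\abs{L_1}$ and $\abs{L_3}$ are $O(h)$, since $\norm{V_r-V_t}=O(h)$ for $r\in[t,t+h]$. Hence $\norm{U^i-U^2}=O(h)$ for $i=1,3$. As $T_1+T_3=\tau(t+h)-\tau(t)=o(h)$, the flight velocity of the concatenation satisfies
\[
\norm{U-U^2}\le\frac{T_1+T_3}{\eps h}\,O(h)=o(h).
\]
Also $\norm{Z^2-Z^0}\to0$, so $\norm{\Phi(Z^2)-\Phi(Z^0)}\to0$. The pairs $(Z^0,Z^1)$ and $(Z^2,Z^3)$ have the laws of $(Z_t,Z_s)$ and $(Z_s,Z_{t+h})$. Combining these facts with \eqref{eq:halves} and $\abs{L_2}\le K\eps h$, we find that $P=U-V^0$ and $Q=V^3-U$ satisfy
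\[
\bigl\lVert P-\tfrac h2\Phi(Z^0)\bigr\rVert+\bigl\lVert Q-\tfrac h2\Phi(Z^0)\bigr\rVert\le(K+1)\eps h+o(h).
\]
The square root of \eqref{eq:costL} is a norm of the pair $(P,Q)$. It is bounded by $2(\norm P+\norm Q)$, and equals $2\norm P$ when $P=Q$. Therefore
\[
\limsup_{h\downarrow0}\frac{\sfd(\mu_t,\mu_{t+h})}h\le\norm\Phi_{\mu_t}+2(K+1)\eps\le\sff(t)+(2K+3)\eps .
\]
We let $\eps\downarrow0$ and recall Statement~\ref{t2}.
\end{proof}

\subsection{Optimal times and plans}\label{ss:times}

\begin{lem}\label{lem:blowup}
Let $t\in J$ be regular and $h_k\downarrow0$. Let $L_k=(X^k,V^k,Y^k,W^k,U^k,T_k)$ be links from $\mu_t$ to $\mu_{t+h_k}$ with $\abs{L_k}=O(h_k)$. Then there is $(\lambda,F)\in\cA_t$ such that, along a subsequence, $T_k/h_k\to\lambda$ and
\[
\Bigl\langle\frac{W^k-V^k}{h_k},\Phi(X^k,V^k)\Bigr\rangle\to(F,\Phi)_{\mu_t}\qquad\text{for every }\Phi\in\Lp2(\mu_t;\R^n).
\]
\end{lem}

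\begin{proof}
The function $s\mapsto M(\mu_s)$ is differentiable at $t$, and $\norm v_{\mu_t}>0$. Lemma~\ref{lem:virial} thus gives $T_k=O(h_k)$, and consequently $\norm{Y^k-X^k}=O(h_k)$. The conditional expectations of $(W^k-V^k)/h_k$ given $(X^k,V^k)$ define a bounded sequence $F^k$ in $\Lp2(\mu_t;\R^n)$. Along a subsequence, $T_k/h_k\to\lambda$ and $F^k\rightharpoonup F$. For $\varphi\in\Cc(\Gamma)$, Taylor's formula and $\norm{U^k-V^k}=O(h_k)$ give
\[
\frac{g_\varphi(t+h_k)-g_\varphi(t)}{h_k}=\frac{T_k}{h_k}(v,\nabla_x\varphi)_{\mu_t}+(F^k,\nabla_v\varphi)_{\mu_t}+O(h_k).
\]
The left-hand side tends to $g_\varphi'(t)$, so $(\lambda,F)\in\cA_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}, Statements~\ref{t3} and~\ref{t4}]
Fix a regular time $t$ outside the exceptional sets of Statements~\ref{t1} and~\ref{t2} and of Proposition~\ref{prop:exist}. Take any sequence $h_k\downarrow0$ and any optimal plans $\pi_k$ from $\mu_t$ to $\mu_{t+h_k}$. It suffices to prove the remaining claims along a subsequence. The links given by Lemma~\ref{lem:cost} have length at most $\sfd(\mu_t,\mu_{t+h_k})=O(h_k)$. Let $(\lambda,F)\in\cA_t$ be given by Lemma~\ref{lem:blowup}.

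If $\cA_t$ contains no pair with positive rate, then $\lambda=0=\lambda_t$, and there is nothing more to prove. Otherwise \eqref{eq:limit} holds, and
\[
\norm F_{\mu_t}\le\limsup_{k\to\infty}\frac{\norm{w-v}_{\pi_k}}{h_k}\le\lim_{k\to\infty}\frac{\sfd(\mu_t,\mu_{t+h_k})}{h_k}=\sff(t).
\]
By uniqueness of the tangent pair, $(\lambda,F)=(\lambda_t,F_t)$. This proves Statement~\ref{t3}. Taking $\Phi=F_t$ in Lemma~\ref{lem:blowup} and expanding the square, we get
\[
\limsup_{k\to\infty}\Bigl\lVert\frac{w-v}{h_k}-F_t\Bigr\rVert^2_{\pi_k}\le\sff(t)^2-2\sff(t)^2+\sff(t)^2=0 .
\]
This is the first part of \eqref{eq:plans}. It implies
\[
12\Bigl\lVert U^k-\frac{V^k+W^k}2\Bigr\rVert^2=\sfd^2(\mu_t,\mu_{t+h_k})-\norm{w-v}_{\pi_k}^2=o(h_k^2).
\]
Multiplying by $T_k^2=O(h_k^2)$ gives the second part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BMQ}]
\textbf{Proof of 1.} The bound on $\lambda=\tau'$ follows from \eqref{eq:clockAC}. For $t$ in a compact subset of $\Omega$ and small $h$, Lemmas~\ref{lem:cost} and~\ref{lem:virial} and the estimate \eqref{eq:MLip} give
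\[
\frac{T(\pi_{t,t+h})}h\le\frac Ch\int_t^{t+h}\bigl(\abs{\mu_r'}_{\Wtwo}+\ell(r)\bigr)\dd r .
\]
The right-hand side is bounded by the Hardy--Littlewood maximal function of an $\Lp2$ function, which is in $\Lp2$.

\textbf{Proof of 2.} By \cite[Theorem~8.3.1 and Proposition~8.4.5]{AGS}, the curve $\rho_t$ solves a continuity equation whose velocity field lies in the $\Lp2(\rho_t)$-closure of gradients and has norm $\abs{\rho_t'}_{\Wtwo}$. So, for a.e.~$t$ with $\abs{\rho_t'}_{\Wtwo}>0$, some $\phi\in\Cc(\R^n)$ satisfies $\frac{\mathrm d}{\mathrm dt}\int\phi\dd\rho_t\ne0$. By \eqref{eq:gprime} and \eqref{eq:adm} with $\varphi=\phi(x)$, this derivative equals $\lambda\,(v,\nabla\phi)_{\mu_t}$ for every $(\lambda,F)\in\cA_t$. Hence $\lambda$ is unique and positive, and Theorem~\ref{thm:tangent} applies.

\textbf{Proof of 3.} Test the equation with products $\chi(t)\varphi(z)$, where $\varphi$ ranges over a countable $\mathrm C^1$-dense family. This shows that the given solution satisfies \eqref{eq:adm} for a.e.\ $t\in\Omega$. Now use Statement~\ref{t4} in $\Omega$ and Statement~\ref{t2} outside $\Omega$.

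\textbf{Proof of 4.} Each $g_\varphi$ is absolutely continuous on $I$, and $(\lambda_t,F_t)\in\cA_t$ for a.e.\ $t\in I$. This gives \eqref{eq:V} against products $\chi(t)\varphi(z)$. Since $\lambda_t\norm v_{\mu_t}+\sff(t)$ is integrable, the equation extends to all test functions by density.
\end{proof}

\section{Examples and sharpness}\label{sec:ex}

We prove Theorem~\ref{thm:counter} in \S\ref{ss:counter}. The examples of \S\ref{ss:further} explain the form of Theorems~\ref{thm:char} and~\ref{thm:tangent}.

\subsection{A smooth curve without $\sfd$-derivative}\label{ss:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{Step 1: the curve.} Enumerate the infinitely many components of $[0,1]\setminus\cC$ as $I_j=(\alpha_j,\beta_j)$, $j\ge1$, so that their lengths $\delta_j$ are nonincreasing. Set $c_j\coloneqq e^{-1/\delta_j}/j!$, and note that $\sum_{i>j}c_i\le c_j/j$. Fix a nonnegative $\psi\in\Cc(0,1)$ with integral $1$, and define
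\[
\lambda_t\coloneqq\sum_{j\ge1}\frac{c_j}{\delta_j}\,\psi\Bigl(\frac{t-\alpha_j}{\delta_j}\Bigr),\qquad\tau(t)\coloneqq\int_0^t\lambda_r\dd r .
\]
The series converges in $\mathrm C^k$ for every $k$, and $\mathrm d\tau$ gives mass $c_j$ to $I_j$ and no mass to~$\cC$. Let $e(t)\coloneqq(\cos t,\sin t,0,\dots,0)$, and let $\xi,\eta$ be independent standard Gaussian vectors in $\R^n$. Put
\[
V_t\coloneqq e(t)+\eta,\qquad X_t\coloneqq\xi+\tau(t)\eta+\int_0^te(r)\dd\tau(r),\qquad\mu_t\coloneqq\law(X_t,V_t).
\]
These are nondegenerate Gaussian measures with smooth parameters, the curve is $\Wtwo$-Lipschitz, and $(X,V,\tau)$ is a lift. Lemma~\ref{lem:liftlink} gives $\sfD(\mu_s,\mu_t)\le t-s$. Comparing mean velocities gives $\sfD(\mu_s,\mu_t)\ge\abs{e(t)-e(s)}$. So the curve is $\sfd$-absolutely continuous and $\sff=1$ a.e. By Theorem~\ref{thm:tangent}, it remains to show that the upper limit is at least $2$ for a.e.\ $t\in\cC$.

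\textbf{Step 2: a lower bound for $\sfd$.} Suppose that $\Delta\coloneqq\tau(t+h)-\tau(t)>0$, and write $\theta=\theta(t,t+h)$. Every link from $\mu_t$ to $\mu_{t+h}$ satisfies $\E[Y-X]=\Delta\,\bar e$, where
\[
\bar e\coloneqq\frac1\Delta\int_t^{t+h}e\dd\tau=e(t)+\theta he'(t)+O(h^2).
\]
For small $h$ this vector is not zero. Hence the duration is not $0$, and $\E U\in\R\bar e$. Recall that $e(t)$ and $e'(t)$ are orthonormal. By Lemma~\ref{lem:cost} and Jensen's inequality,
\begin{equation}\label{eq:lowercounter}
\begin{aligned}
\sfd^2(\mu_t,\mu_{t+h})&\ge12\dist\Bigl(\frac{e(t)+e(t+h)}2,\R\bar e\Bigr)^2+\abs{e(t+h)-e(t)}^2\\
&=h^2\Bigl(1+12\bigl(\theta-\tfrac12\bigr)^2\Bigr)+O(h^3).
\end{aligned}
\end{equation}

\textbf{Step 3: the choice of $h$.} Let $t\in\cC\cap(0,1)$ be a density point of $\cC$. For $\delta>0$, let $j$ be the least index such that $I_j$ meets $(t,t+\delta)$, and set $h\coloneqq\beta_j-t$. Since $t$ is not an endpoint of any $I_i$, we have $j\to\infty$ and $h\le\delta+\delta_j\to0$ as $\delta\downarrow0$. Since $t$ is a density point, $\delta_j/h\to0$. Every other interval $I_i$ that meets $(t,t+h)$ lies in $(t,\alpha_j)\subset(t,t+\delta)$, and so has $i>j$. Therefore
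\[
\theta(t,t+h)\ge\frac{c_j}{c_j+\sum_{i>j}c_i}\Bigl(1-\frac{\delta_j}h\Bigr)\longrightarrow1 .
\]
Along these values of $h$, the bound \eqref{eq:lowercounter} reads $\sfd^2(\mu_t,\mu_{t+h})\ge(4+o(1))h^2$.
\end{proof}

\subsection{Further examples}\label{ss:further}

\begin{ex}[Curves controlled by zero]\label{ex:free}
By Lemma~\ref{lem:cost}, two kinds of curves are controlled by $\ell=0$; compare the description of $\{\sfd=0\}$ in \cite[\S3.3]{BMQ}. The first is $\mu_t=\law(X+\tau(t)V,V)$, for an arbitrary nondecreasing function $\tau$. Thus clocks may have jumps and Cantor parts. The second is $\mu_t=\rho_t\otimes\delta_0$, for an arbitrary family $(\rho_t)_t\subset\cP_2(\R^n)$. Thus no equation can be expected outside $\Omega$.
\end{ex}

\begin{ex}[The rate has to be optimised]
Let $\mu_t$ be the standard Gaussian measure on $\Gamma$ for all $t$. It solves Vlasov's equation with the force $-x=\nabla_v(-x\cdot v)$. Being a $v$-gradient, this force has the least norm, namely $\sqrt n$, among those admissible with rate $1$. Yet $\sfd(\mu_s,\mu_t)=0$, and the tangent pair is $(0,0)$. So, without \ref{H2}, the $\sfd$-derivative of a solution to Vlasov's equation can be strictly smaller than the fixed-time derivative of \cite[Theorem~1.4]{BMQ}. The lower bound in \ref{H1} fails as well.
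\end{ex}

\begin{ex}[A diverging clock]\label{ex:clock}
Let $n=1$ and $I=(-\frac14,\frac14)$. With $\xi,\eta$ independent standard Gaussian variables, let $\mu_t$ be the law of
\[
\biggl(\sqrt{1+2t}\;\xi,\ \ \frac{t^2}{\sqrt{1+2t}}\,\xi+t\sqrt{1-\frac{t^2}{1+2t}}\;\eta\biggr),
\qquad\text{with covariance}\quad
\Sigma_t=\begin{pmatrix}1+2t&t^2\\t^2&t^2\end{pmatrix}.
\]
The curve is $\Wtwo$-Lipschitz, satisfies \ref{H2}, and has $\Omega=I\setminus\{0\}$. For $t\ne0$, let $F_t$ be the linear function on $\Gamma$ with $(x,F_t)_{\mu_t}=2t-1$ and $(v,F_t)_{\mu_t}=t$, and let $\lambda_t\coloneqq t^{-2}$. The flow of a linear field preserves centred Gaussian measures, so \eqref{eq:V} reduces to the moment equations
\[
\dot\Sigma_{11}=2\lambda\Sigma_{12},\qquad\dot\Sigma_{12}=\lambda\Sigma_{22}+(x,F)_\mu,\qquad\dot\Sigma_{22}=2(v,F)_\mu ,
\]
which are satisfied. We also compute $\norm{F_t}^2_{\mu_t}=2/(1+2t-t^2)$, which is bounded on $I$. By Theorem~\ref{thm:char}, the curve is $\sfd$-absolutely continuous. The first moment equation holds for every admissible pair, so $t^{-2}$ is the only admissible rate. Neither $\lambda_t$ nor $\lambda_t\norm v_{\mu_t}=1/\abs t$ is integrable near $0$. Thus the upper bound in \ref{H1} can fail for a smooth curve, and the local integrability in Theorem~\ref{thm:char}\ref{c} cannot be made global.
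\end{ex}

\begin{thebibliography}{99}

\bibitem{AC}
{\sc L.~Ambrosio and G.~Crippa}, {\em Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A, 144 (2014), pp.~1191--1244.

\bibitem{AGS}
{\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, Basel, second~ed., 2008.

\bibitem{BR}
{\sc A.~Bressan and F.~Rampazzo}, {\em On differential systems with vector-valued impulsive controls}, Boll. Un. Mat. Ital. B (7), 2 (1988), pp.~641--656.

\bibitem{BCDQ}
{\sc G.~Brigati, G.~Carlier, J.~Dolbeault, and F.~Quattrocchi}, {\em Nonlinear kinetic Fokker--Planck equations as gradient flows of the free energy}, arXiv:2606.16315, (2026).

\bibitem{BMQ}
{\sc G.~Brigati, J.~Maas, and F.~Quattrocchi}, {\em Kinetic Optimal Transport (OTIKIN) -- Part~1: Second-order discrepancies between probability measures}, arXiv:2502.15665, (2025).

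\bibitem{EJM}
{\sc A.~Einav, Y.~Jiang, and A.~R. M\'esz\'aros}, {\em On the equivalence between static and dynamic optimal transport governed by linear control systems}, arXiv:2505.17570, (2025).

\bibitem{Ela}
{\sc K.~Elamvazhuthi}, {\em Benamou--Brenier formulation of optimal transport for nonlinear control systems on $\R^d$}, arXiv:2407.16088, (2024).

\bibitem{FKS}
{\sc M.~Fornasier, J.~Klemenc, and A.~Scagliotti}, {\em A Lions lift framework for gradient and Newtonian evolutions in Wasserstein spaces}, arXiv:2611.24761, (2026).

\bibitem{Kec}
{\sc A.~S. Kechris}, {\em Classical descriptive set theory}, vol.~156 of Graduate Texts in Mathematics, Springer, New York, 1995.

\bibitem{Lis}
{\sc S.~Lisini}, {\em Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations, 28 (2007), pp.~85--120.

\bibitem{Neu}
{\sc L.~W. Neustadt}, {\em Optimization, a moment problem, and nonlinear programming}, J. SIAM Control Ser. A, 2 (1964), pp.~33--53.

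\bibitem{RMS}
{\sc R.~Rossi, A.~Mielke, and G.~Savar\'e}, {\em A metric approach to a class of doubly nonlinear evolution equations and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 7 (2008), pp.~97--169.

\end{thebibliography}

\end{document}
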